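\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exam}{Example}
\newtheorem{quest}{Question}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.} }{\hfill$\Box$\par\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\begin{center}
{\bf \large The fields over which affine Noetherian algebras\\ are stably Noetherian}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that every finitely generated left Noetherian algebra over a field $k$ stays left Noetherian under all extensions of the base field if and only if $k$ is uncountable and is algebraically closed or real closed. In particular, a question of Bell has a negative answer over every countable algebraically closed field. The main step is to realize each field extension of $k$ of countable dimension as the centre of a three-generator simple Noetherian domain over $k$. We also give a finitely presented Noetherian domain over $\Q$ that is not stably Noetherian.
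\end{abstract}

\section{Introduction}

Let $A$ be an algebra over a field $k$. One says that $A$ is \emph{stably left Noetherian} if $A\otimes_k K$ is left Noetherian for all fields $K\supseteq k$, and \emph{strongly left Noetherian} if the same holds for all commutative Noetherian $k$-algebras in place of $K$. When no side is mentioned, we mean both sides. An algebra is \emph{affine} if it is finitely generated, and finite sets count as countable.

By a theorem of V\'amos \cite{V}, a field extension of $k$ is stably Noetherian only if it is finitely generated. Affine Noetherian algebras that are not stably Noetherian are much harder to find. The first one is due to Resco and Small \cite{RS}; its base field is imperfect, of infinite degree over its subfield of $p$-th powers. Greenfeld \cite{G} gave variants of it, and Rogalski \cite{R} asked for an example in characteristic zero. The affine algebraic division ring in the recent preprint \cite{O} is such an example, by Lemma \ref{lem:free} below, because its maximal subfields are infinite algebraic extensions of its centre. Its base field is produced by the construction and cannot be algebraically closed.

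In the positive direction, de Jong \cite[Theorem 5.1]{ASZ} treated locally finite graded algebras over algebraically closed fields, and Rogalski \cite{R} treated PI algebras and homologically smooth graded algebras. Without assumptions on the structure of the algebra, the best result has been the following.

\begin{thm}[Bell {\cite[Theorem 1.2]{B}}] \label{thm:bell}
If $k$ is uncountable and algebraically closed, then every countably generated left Noetherian $k$-algebra is stably left Noetherian.
\end{thm}

Bell asked whether uncountability can be dropped for affine algebras \cite[Question 1]{B}. We determine exactly when the conclusion of his theorem holds, for every field and every number of generators.

\begin{thm} \label{thm:main}
Let $k$ be a field and let $\kappa\ge 2$ be a finite or infinite cardinal. The following are equivalent.
\begin{enumerate}[{\rm (a)}]
\item Every left Noetherian $k$-algebra generated by at most $\kappa$ elements is stably left Noetherian.
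\item Every simple Noetherian $k$-algebra generated by at most $\kappa$ elements is stably left Noetherian.
\item The field $k$ is algebraically closed or real closed, and $|k|>\max(\kappa,\aleph_0)$.
\end{enumerate}
\end{thm}

Thus there are two-generator counterexamples over $\overline{\Q}$ and $\overline{\mathbb{F}}_p$, which answers Bell's question. There are also such counterexamples over $\Q$, $\mathbb{F}_p$, $\Q_p$ and $\mathbb{C}(\!(t)\!)$. The case $\kappa=1$ must be excluded, by the Hilbert basis theorem.

The implication (c)$\Rightarrow$(a) is a modest extension of Theorem \ref{thm:bell}. The substance lies in the converse, which rests on the next result.

\begin{thm} \label{thm:centre}
Let $L/k$ be a field extension with $\dim_k L\le\aleph_0$. There is a simple Noetherian domain $A$ with centre $L$ that is generated by three elements as a $k$-algebra. Moreover, $A$ is strongly Noetherian as an $L$-algebra.
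\end{thm}

The condition on $L$ is necessary, since affine algebras have countable dimension. We record two consequences. The first says that over a countable field a single algebra fails in every possible way. The second gives the exact range of validity of \cite[Corollary 1.3]{B}.

\begin{cor} \label{cor:universal}
Over any countable field $k$ there is an affine simple Noetherian domain $A$ such that, for a field $K\supseteq k$, the ring $A\otimes_k K$ is left Noetherian if and only if $K/k$ is finitely generated.
\end{cor}

\begin{cor} \label{cor:subfields}
A field $k$ is uncountable and either algebraically closed or real closed if and only if, for every affine left Noetherian domain over $k$, all subfields of the quotient division algebra that contain $k$ are finitely generated extensions of $k$.
\end{cor}

In \S 2 we show that a generic quantum torus in infinitely many variables $a_i$, $i\in\Z$, is strongly Noetherian. This builds on the work of McConnell and Pettit \cite{MP} on finitely many variables. In \S 3 we prove the results stated above. The idea is to adjoin to the quantum torus an element $x$ that shifts the variables. The resulting ring is generated by $x^{\pm1}$ and $a_0^{\pm1}$, as long as the commutators $a_0a_na_0^{-1}a_n^{-1}$ generate the coefficient field. Storing infinitely many elements in such commutators is a device from P.~Hall's construction of finitely generated groups with large centres \cite{H}; see Irving \cite{I} for affine simple Ore domains with large centres. The difficulty is to keep the ring Noetherian. If the shift fixed the coefficients, the parameters of the torus would repeat and so would not be generic. We therefore let it act on two auxiliary variables. This makes the parameters generic and leaves the centre as prescribed. In \S 4 we give two examples concerning finite presentation.

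\section{Background on generic quantum tori}

Fix a field $E$ and elements $q_{ij}\in E^\times$, indexed by the pairs of integers $i<j$, which are \emph{multiplicatively independent}. This means that they are a basis of a free abelian subgroup of $E^\times$. Put $q_{ji}=q_{ij}^{-1}$. For a commutative $E$-algebra $S$, let $T(S)$ be the $S$-algebra with invertible generators $a_i$, $i\in \Z$, and relations
\[
a_ia_j=q_{ij}a_ja_i \qquad (i\ne j).
\]
The ordered Laurent monomials in the $a_i$ form an $S$-basis of $T(S)$. For a finite set $J\subseteq\Z$, let $T_J(S)$ be the subalgebra generated by the $a_i^{\pm1}$ with $i\in J$. It is an iterated skew Laurent extension of $S$. So it is Noetherian if $S$ is, and it is a domain if $S$ is. We refer to \cite{GW} for these facts and for Ore localization.

Let $K\supseteq E$ be a field. Write $T_J=T_J(K)$, and let $D_J$ be its quotient division ring. For $B\subseteq J$ and a left $T_J$-module $M$, put
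\[
M_B=D_B\otimes_{T_B}M .
\]
The functor $M\mapsto M_B$ is exact, and $M_B=0$ if and only if each element of $M$ is killed by a nonzero element of $T_B$. Conjugation by $a_i$ rescales each monomial, so it induces an automorphism $\sigma_i$ of $D_B$. For $i\in J$, the rule $d\otimes m\mapsto\sigma_i(d)\otimes a_im$ makes $a_i$ act on $M_B$ as a $\sigma_i$-semilinear bijection.

The following lemma is essentially due to McConnell and Pettit \cite{MP}. We include the determinant argument that proves it.

\begin{lem} \label{lem:det}
If $J$ is finite and nonempty and $M$ is a nonzero left $T_J$-module, then $M_{J\setminus\{i\}}\ne0$ for some $i\in J$.
\end{lem}

\begin{pf}
By exactness we may assume that $M=T_Jm$ is cyclic. Since $M_\emptyset=M\neq0$, we can choose $B\subseteq J$ maximal with $V=M_B\ne 0$. The lemma follows if $|J\setminus B|\le1$, so suppose that $|J\setminus B|\ge2$.

For each $i\in J\setminus B$, maximality gives a nonzero element of $T_{B\cup\{i\}}$ that kills $m$. Hence there is $d_i$ such that, in $V$, every $a_i^em$ with $e\in\Z$ is a $D_B$-linear combination of $m,a_im,\ldots,a_i^{d_i-1}m$. The $a_i$ commute up to scalars and normalize $D_B$, so we can reduce the exponents in a monomial one at a time. Thus $V$ is spanned over $D_B$ by the elements $\big(\prod_{i\in J\setminus B}a_i^{e_i}\big)m$ with $0\le e_i<d_i$. In particular, $V$ has finite dimension $d\ge1$.

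Fix $i<j$ in $J\setminus B$, and let ${\bf v}$ be a column whose entries form a basis of $V$. Write $a_i{\bf v}=X{\bf v}$ and $a_j{\bf v}=Y{\bf v}$ with $X,Y\in{\rm GL}_d(D_B)$. The relation $a_ia_j=q_{ij}a_ja_i$ gives
\begin{equation} \label{eq:XY}
\sigma_i(Y)X=q_{ij}\,\sigma_j(X)Y.
\end{equation}

Let $\Gamma\subseteq K^\times$ be the subgroup generated by all the $q_{rl}$ with $\{r,l\}\ne\{i,j\}$. Order the monomials of $T_B$ lexicographically. For $0\ne f\in T_B$, let $\lambda(f)\in K^\times/\Gamma$ be the class of the leading coefficient of $f$. Reordering a product of monomials of $T_B$ only introduces a factor from $\Gamma$, so $\lambda$ is multiplicative. It therefore extends to a homomorphism $\lambda\colon D_B^\times\to K^\times/\Gamma$. The automorphisms $\sigma_i$ and $\sigma_j$ multiply each monomial of $T_B$ by an element of $\Gamma$, so $\lambda\sigma_i=\lambda\sigma_j=\lambda$.

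Compose $\lambda$ with the Dieudonn\'e determinant \cite{D}. We obtain the unique homomorphism $\Delta\colon{\rm GL}_d(D_B)\to K^\times/\Gamma$ that is trivial on elementary matrices and sends ${\rm diag}(b,1,\ldots,1)$ to $\lambda(b)$. By uniqueness, $\Delta\sigma_i=\Delta\sigma_j=\Delta$. Applying $\Delta$ to \eqref{eq:XY} now gives $q_{ij}^d\in\Gamma$. This contradicts multiplicative independence.
\end{pf}

The lemma yields a bound on lengths that does not depend on the number of variables.

\begin{prop} \label{prop:field}
Let $K\supseteq E$ be a field and let $0\neq f\in T(K)$. Then $T(K)/T(K)f$ has finite length. Consequently $T(K)$ is left Noetherian.
\end{prop}

\begin{pf}
Let $w_i$ be the difference between the largest and the smallest exponent of $a_i$ in $f$. Almost all $w_i$ are zero; put $w=\sum_i w_i$. Let $J$ be a finite nonempty set with $f\in T_J$. For a left $T_J$-module $M$, define
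\[
\rho(M)=\sum_{i\in J}\dim_{D_{J\setminus\{i\}}}M_{J\setminus\{i\}} .
\]
This function is additive on short exact sequences. By Lemma \ref{lem:det} it is positive on nonzero modules. If $M=T_J/T_Jf$, then $M_{J\setminus\{i\}}$ is the quotient of the skew Laurent ring $D_{J\setminus\{i\}}[a_i^{\pm1};\sigma_i]$ by the left ideal generated by $f$, which has dimension $w_i$. Hence $T_J/T_Jf$ has length at most $w$.

Now let $T(K)f\subseteq I_0\subsetneq\cdots\subsetneq I_n$ be a chain of left ideals of $T(K)$. For large $J$, the left ideals $I_r\cap T_J$ are distinct and contain $T_Jf$. So $n\le w$.
\end{pf}

\begin{prop} \label{prop:strong}
The ring $T(S)$ is Noetherian for every commutative Noetherian $E$-algebra $S$.
\end{prop}

\begin{pf}
The opposite ring is of the same form, with parameters $q_{ij}^{-1}$, so it is enough to consider left ideals. By Noetherian induction we may assume that $S\neq 0$ and that $T(S/\mathfrak b)$ is left Noetherian for every nonzero ideal $\mathfrak b$ of $S$.

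Suppose that $\mathfrak b\mathfrak c=0$ for nonzero ideals $\mathfrak b$ and $\mathfrak c$. Then $\mathfrak bT(S)$ is a finitely generated $T(S/\mathfrak c)$-module and $T(S)/\mathfrak bT(S)=T(S/\mathfrak b)$, so $T(S)$ is left Noetherian. We may thus assume that $S$ is a domain, with quotient field $K$.

Let $I$ be a left ideal of $T(S)$. By Proposition \ref{prop:field}, finitely many elements of $I$ generate the left ideal $KI$ of $T(K)$. They lie in some $T_J(S)$, where they generate a left ideal $I_0$. Put $I'=T(S)I_0$. Then $I/I'$ is a torsion $S$-module.

The module $N=T_J(S)/I_0$ is Noetherian. So its $S$-torsion submodule $N_0$ is finitely generated over $T_J(S)$, and is killed by some $0\ne c\in S$. As a right $T_J(S)$-module, $T(S)$ is free on the monomials $u$ in the variables $a_i$ with $i\notin J$. Therefore $T(S)/I'=\bigoplus_u u\otimes N$ as an $S$-module, and its $S$-torsion submodule is $T(S)\otimes_{T_J(S)}N_0$. This is a finitely generated module over $T(S/cS)$, so it is Noetherian. It contains $I/I'$. Hence $I/I'$ is finitely generated, and so is $I$.
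\end{pf}

\section{Algebras over arbitrary fields}

We begin by choosing the parameters. Let $F$ be a countable field and let $E=F(s,t)$ be the rational function field in two variables. Define an $F$-automorphism $\tau$ of $E$ by
\[
\tau(s)=t,\qquad \tau(t)=st .
\]

\begin{lem} \label{lem:param}
The automorphism $\tau$ has infinite order, and its fixed field is $F$. Moreover, there are $c_1,c_2,\ldots\in E^\times$ such that:
\begin{enumerate}[{\rm (i)}]
\item the elements $\tau^i(c_n)$, for $i\in\Z$ and $n\ge1$, are multiplicatively independent;
\item every element of $E^\times$ equals $c_{2j}-c_{2j-1}$ for some $j\geq 1$.
\end{enumerate}
\end{lem}

\begin{pf}
The unique factorization domain $U=F[s^{\pm1},t^{\pm1}]$ is preserved by $\tau^{\pm1}$, and $\tau$ acts on exponent vectors by the matrix $\Phi=\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$. For $n\ne0$ the eigenvalues of $\Phi^n$ are irrational, so $\Phi^n$ has no eigenvector in $\Q^2$. In particular $\tau$ has infinite order.

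Suppose that $\tau$ fixes $g/h$, where $g,h\in U$ are nonzero and coprime. Then $\tau(g)$ is a unit times $g$, and the units of $U$ are the nonzero scalar multiples of monomials. So $\Phi$ permutes the finite set of differences of exponent vectors of $g$. This set must then be $\{0\}$, and $g$ is a unit. The same holds for $h$. Since $\Phi$ fixes no nonzero vector, $g/h\in F$.

Let $\mathcal P$ be the infinite set of monic irreducible polynomials in $F[s]$ other than $s$. For $p\in\mathcal P$ and $i\in\Z$, the element $\tau^i(p)$ is prime in $U$. It has at least two terms, and its exponent vectors lie on the line spanned by $\Phi^i\binom10$. These lines are distinct for distinct $i$. It follows that the primes $\tau^i(p)$ are pairwise nonassociate. Let $v_{p,i}$ be the valuation of $E$ attached to $\tau^i(p)$. On any given element of $E^\times$, only finitely many $v_{p,i}$ are nonzero. Also, $v_{p,i}$ vanishes on $F[s]\setminus\{0\}$ when $i\ne0$.

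List the elements of $E^\times$ as $f_1,f_2,\ldots$, and suppose that $c_1,\ldots,c_{2j-2}$ have been chosen. Let $\mathcal P_j$ be the finite set of those $p\in\mathcal P$ for which some $v_{p,i}$ is nonzero on one of $f_j,c_1,\ldots,c_{2j-2}$. Choose $p_{2j-1}\in\mathcal P\setminus\mathcal P_j$, and put
\[
r_j=s\,p_{2j-1}\prod_{p\in\mathcal P_j}p,\qquad c_{2j-1}=f_jr_j,\qquad c_{2j}=f_j(1+r_j).
\]
Then (ii) holds. Let $p_{2j}$ be a monic irreducible factor of $1+r_j$ in $F[s]$. It does not divide $r_j$, so it lies in $\mathcal P$ and not in $\mathcal P_j\cup\{p_{2j-1}\}$. For all $n\geq1$ and $i\in\Z$ we therefore have
\[
v_{p_n,i}(c_m)=0\ \text{ for } m<n,\qquad\qquad v_{p_n,i}(c_n)\ne0\iff i=0 .
\]
Suppose that $\prod_{i,m}\tau^i(c_m)^{e_{i,m}}=1$ is a nontrivial relation. Choose $l$ and $n$ with $e_{l,n}\ne0$ and with $n$ as large as possible. We have $v_{p,l}(\tau^i(c))=v_{p,l-i}(c)$ for all $c\in E^\times$. So applying $v_{p_n,l}$ to the relation gives $e_{l,n}v_{p_n,0}(c_n)=0$, a contradiction. This proves (i).
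\end{pf}

For $i<j$ we now set
\[
q_{ij}=\tau^i(c_{j-i}).
\]
By Lemma \ref{lem:param}(i), the results of \S 2 apply to these parameters. Since $\tau(q_{ij})=q_{i+1,j+1}$, we can extend $\tau$ to an automorphism $\sigma$ of $T(E)$ with $\sigma(a_i)=a_{i+1}$. Define
\[
A_F=T(E)[x^{\pm1};\sigma],\qquad xrx^{-1}=\sigma(r)\quad\text{for } r\in T(E).
\]

\begin{prop} \label{prop:AF}
The ring $A_F$ is generated as a ring by three elements, and it is simple with centre $F$. If $C$ is a commutative $F$-algebra, then $A_F\otimes_FC$ is Noetherian when $C$ is Noetherian, and is a domain when $C$ is a domain.
\end{prop}

\begin{pf}
Consider the subring generated by $x$, $a_0$ and $b=x^{-1}a_0^{-1}$. It contains $x^{-1}=ba_0$ and $a_0^{-1}=xb$. Hence it contains all $a_n^{\pm1}=x^na_0^{\pm1}x^{-n}$, and all $c_n=a_0a_na_0^{-1}a_n^{-1}$ with $n\ge1$. By Lemma \ref{lem:param}(ii) it contains $E$. So it is all of $A_F$.

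Since $\tau$ has infinite order, the centralizer of $E$ in $A_F$ is $T(E)$. Let $u=\prod_j a_j^{e_j}\ne1$ be a monomial, and let $a_i$ be a variable that does not occur in it. Then $a_iua_i^{-1}=\big(\prod_jq_{ij}^{e_j}\big)u\ne u$. Thus the centre of $T(E)$ is $E$. The centre of $A_F$ is therefore the fixed field of $\tau$, which is $F$.

The units $ux^n$, where $u$ is a monomial and $n\in\Z$, form a left $E$-basis of $A_F$. In a nonzero ideal, choose a nonzero element $g$ with the fewest terms in this basis. After multiplying by a unit, we may assume that the coefficient of $1$ in $g$ is $1$. For $e\in E$, the element $eg-ge$ has fewer terms than $g$, so it is zero. Hence $g\in T(E)$. Then $a_iga_i^{-1}-g$ also has fewer terms than $g$, so it is zero for every $i$. Hence $g\in E$, and $A_F$ is simple.

Finally, $S=E\otimes_FC$ is a localization of $C[s,t]$, and
\[
A_F\otimes_FC=T(S)[x^{\pm1};\sigma\otimes1].
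\]
If $C$ is a domain, then so are $S$, $T(S)$ and $A_F\otimes_FC$. If $C$ is Noetherian, then so is $S$. In that case $T(S)$ is Noetherian by Proposition \ref{prop:strong}, and so is its skew Laurent extension.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:centre}]
Let $F$ be a countable subfield of $L$ that contains a $k$-basis of $L$. We do not require $F$ to contain $k$. Put $A=A_F\otimes_FL$. As $A_F$ is simple with centre $F$, the ring $A$ is simple with centre $L$. By Proposition \ref{prop:AF} it is a domain, and $A\otimes_LC=A_F\otimes_FC$ is Noetherian for every commutative Noetherian $L$-algebra $C$. The $k$-subalgebra generated by the three ring generators of $A_F$ contains $A_F$. So it contains $F$, and hence the $k$-span of $F$, which is $L$. It is therefore equal to $A$.
\end{pf}

We need two standard lemmas. If a ring $R'$ is a nonzero free right module over a subring $R$, then $I\mapsto R'I$ preserves strict inclusions of left ideals. So $R$ is left Noetherian whenever $R'$ is. We use this freely below.

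\begin{lem} \label{lem:free}
Suppose that a $k$-algebra $A$ contains a field $L\supseteq k$ that is not a finitely generated extension of $k$. Then $A\otimes_kL$ is not left Noetherian.
\end{lem}

\begin{pf}
The ring $A\otimes_kL$ is a free right module over $L\otimes_kL$. By \cite[Theorem 11]{V}, the ring $L\otimes_kL$ is Noetherian only if $L/k$ is finitely generated.
\end{pf}

\begin{lem} \label{lem:matrix}
If a $k$-algebra $A$ is generated by $g_1,g_2,g_3$, then $M_4(A)$ is generated by two elements.
\end{lem}

\begin{pf}
Take $X=e_{12}+e_{23}+e_{34}$ and $Y=g_1e_{11}+g_2e_{21}+g_3e_{31}+e_{41}$. The subalgebra that they generate contains $X^3Y=e_{11}$, all $e_{1j}=e_{11}X^{j-1}$, and $e_{1j}Y=g_je_{11}$ for $j\le3$. So it contains $Ae_{11}$. From $X^2Y=g_3e_{11}+e_{21}$, $XY=g_2e_{11}+g_3e_{21}+e_{31}$ and $Y$, we then obtain $e_{21}$, $e_{31}$ and $e_{41}$ in turn.
\end{pf}

The positive half of Theorem \ref{thm:main} follows Bell's strategy of specializing a chain of left ideals, together with Amitsur's proof of the Nullstellensatz \cite{A}. Using linear functionals shortens the argument and makes it work for every cardinal.

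\begin{prop} \label{prop:positive}
Let $k$ be algebraically closed, and let $A$ be a left Noetherian $k$-algebra with $\max(\dim_kA,\aleph_0)<|k|$. Then $A$ is stably left Noetherian.
\end{prop}

\begin{pf}
Suppose that $R=A\otimes_kK$ is not left Noetherian for some field $K\supseteq k$. Choose $b_1,b_2,\ldots\in R$ with $b_n\notin\sum_{j<n}Rb_j$. Then choose $K$-linear maps $\phi_n\colon R\to K$ with $\phi_n(b_n)=1$ and $\phi_n(Rb_j)=0$ for $j<n$. There is a $k$-subalgebra $C$ of $K$, of dimension at most $\max(\dim_kA,\aleph_0)$, such that $b_n\in A\otimes_kC$ and $\phi_n(A\otimes1)\subseteq C$ for all $n$.

Let $\mathfrak m$ be a maximal ideal of $C$. If $\theta\in C/\mathfrak m$ were transcendental over $k$, the elements $(\theta-\alpha)^{-1}$, $\alpha\in k$, would be linearly independent. This is impossible because $\dim_kC<|k|$. So $C/\mathfrak m=k$, and we obtain a $k$-algebra homomorphism $\pi\colon C\to k$.

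Put $\bar b_n=(1\otimes\pi)(b_n)\in A$. Define $k$-linear maps $\psi_n\colon A\to k$ by $\psi_n(r)=\pi\phi_n(r\otimes1)$. On $A\otimes_kC$ we have $\psi_n\circ(1\otimes\pi)=\pi\circ\phi_n$. Hence $\psi_n(\bar b_n)=1$ and $\psi_n(A\bar b_j)=0$ for $j<n$. Thus $\bar b_n\notin\sum_{j<n}A\bar b_j$ for every $n$, although $A$ is left Noetherian. This is a contradiction.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:main}]
Assume (c), and let $A$ be a left Noetherian algebra with at most $\kappa$ generators. Then $\dim_kA\le\max(\kappa,\aleph_0)<|k|$. Since $[\bar k:k]\le2$, the algebra $A\otimes_k\bar k$ is left Noetherian. By Proposition \ref{prop:positive} it is stably left Noetherian over $\bar k$. For any field $K\supseteq k$, the ring $A\otimes_k\overline K$ is therefore left Noetherian. It is free over $A\otimes_kK$, so (a) holds. Clearly (a) implies (b).

Now assume that (c) fails. Then one of the following three cases occurs.

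If $k$ is neither algebraically closed nor real closed, then $[\bar k:k]$ is infinite by the Artin--Schreier theorem. Let $L$ be the union of a strictly increasing sequence of finite extensions of $k$. If $k$ is countable, let $L=k(t_1,t_2,\ldots)$. In either of these cases $\dim_kL=\aleph_0$, and $L/k$ is not finitely generated. Let $A$ be the algebra given by Theorem \ref{thm:centre}. Then $M_4(A)$ is simple and Noetherian. It has two generators by Lemma \ref{lem:matrix}, and it is not stably left Noetherian by Lemma \ref{lem:free}.

In the remaining case $\aleph_0<|k|\le\kappa$. Then the field $k(t_1,t_2,\ldots)$ has at most $\kappa$ elements, and it is not stably left Noetherian by Lemma \ref{lem:free}. So (b) fails in every case.
\end{pf}

\begin{pf}[Proof of Corollary \ref{cor:universal}]
Apply Theorem \ref{thm:centre} to the algebraic closure $L$ of $k(t_1,t_2,\ldots)$, which is countable. If $K/k$ is finitely generated, then $A\otimes_kK$ is a finite module over a localization of a polynomial ring over $A$, so it is left Noetherian. Otherwise, $K$ contains a countable extension $K_0$ of $k$ that is not finitely generated. This field embeds in $L$ over $k$, so $A\otimes_kK_0$ is not left Noetherian by Lemma \ref{lem:free}. Neither is $A\otimes_kK$, which is free over it.
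\end{pf}

\begin{pf}[Proof of Corollary \ref{cor:subfields}]
Suppose that $k$ is uncountable and is algebraically closed or real closed. Let $D$ be the quotient division algebra of an affine left Noetherian domain $A$, and let $L\supseteq k$ be a subfield of $D$. We argue as in \cite{B}. The ring $D\otimes_kL$ is a localization of $A\otimes_kL$, so it is left Noetherian by Theorem \ref{thm:main}. By Lemma \ref{lem:free}, $L/k$ is finitely generated. For any other $k$, the proof of Theorem \ref{thm:main} gives an affine Noetherian domain whose centre is not a finitely generated extension of $k$.
\end{pf}

\section{Examples}

The algebra of Resco and Small is also not finitely presented, and Greenfeld \cite{G} remarks that the known affine Noetherian algebras with these two defects were all of their type. We show here that the two defects are independent of each other.

\begin{exam} \label{ex:notfp}
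Over every field $k$ there is an affine simple Noetherian domain that is not finitely presented. If $k$ is not a finitely generated field, for instance if $k=\mathbb C$, it can be taken to be strongly Noetherian. If $k$ is countable, there are $2^{\aleph_0}$ pairwise nonisomorphic affine simple Noetherian domains over $k$.
\end{exam}

The last assertion was proved in \cite{G} for certain imperfect fields, for simple domains of Resco--Small type.

\medskip
\begin{pf}
Suppose that $k$ is not finitely generated over its prime field. Choose a countable subfield $F$ that is not finitely generated, and put $A=A_F\otimes_Fk$. By Proposition \ref{prop:AF}, this is an affine, simple, strongly Noetherian domain over $k$. Suppose that it is finitely presented. Then it has a finite presentation on the generators $x,a_0,b$, with coefficients in a finitely generated subfield $k_0$ of $k$. So $A=A_0\otimes_{k_0}k$, where $A_0$ is the $k_0$-subalgebra generated by these three elements. But $A_0$ contains $A_F$, and therefore $F\subseteq A_0\cap k=k_0$. This is impossible, since subfields of finitely generated fields are finitely generated.

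Now let $k$ be countable. For a set $\Pi$ of primes, let $L_\Pi$ be the union of the fields $k(t^{1/n})$ over all $n$ whose prime factors lie in $\Pi$. A prime $p$ belongs to $\Pi$ if and only if some element of $L_\Pi\setminus k$ has a $p^m$-th root in $L_\Pi$ for every $m$. Indeed, if $p\notin\Pi$, then the power of $p$ dividing the degree of a nonconstant rational function does not change on passing from one of these fields to a larger one. So the fields $L_\Pi$ are pairwise nonisomorphic over $k$. By Theorem \ref{thm:centre} they are all centres of affine simple Noetherian domains. Only countably many of these domains can be finitely presented.
\end{pf}

The next example does not use quantum tori. It is built from Jordan's extension of an injective endomorphism to an automorphism \cite{J}. The Noetherian property comes from a bound on the number of irreducible factors in a tower of polynomials, in the spirit of eventual stability in arithmetic dynamics \cite{JL}.

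\begin{exam} \label{ex:fp}
Let $k$ be a finitely generated field of characteristic zero. The finitely presented algebra
\[
k\big\langle\, x^{\pm1},\,y^{\pm1},\,z\ \big|\ yz=zy,\ \ xz=(z+1)x,\ \ xy=zy^2x\,\big\rangle
\]
is a Noetherian domain, and it is not left Noetherian after extension of scalars to $\bar k$.
\end{exam}

\begin{pf}
Let $A$ be the algebra with this presentation over $\Q$. We first describe its structure. Put $B=\Q[z][(z-n)^{-1}:n\in\Z]$. For $n\ge0$, let $R_n=B[y_n^{\pm1}]$ be a Laurent polynomial ring, and write $y_0=y$. Embed $R_{n-1}$ in $R_n$ by $y_{n-1}=(z-n)y_n^2$, and let $S=\bigcup_nR_n$. Each $R_n$ is free of rank two over $R_{n-1}$, and
\[
R_n=R_0[Y]/(Y^{2^n}-u_n),\qquad u_n=y\prod_{j=1}^n(z-j)^{-2^{j-1}} .
\]
The rules $z\mapsto z+1$ and $y_n\mapsto y_{n-1}$, for $n\geq1$, define an automorphism $\sigma$ of $S$ with $\sigma(y)=zy^2$. This gives a homomorphism $A\to S[x^{\pm1};\sigma]$.

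In $A$, the element $z=xyx^{-1}y^{-2}$ is a unit, and hence so is each $z-n=x^{-n}zx^n$. The elements $Y_n=x^{-n}yx^n$ commute with $z$ and satisfy $Y_{n-1}=(z-n)Y_n^2$. So $y_n\mapsto Y_n$ defines an inverse homomorphism, and $A=S[x^{\pm1};\sigma]$. In particular $A\otimes_\Q k$ is a domain, because every $R_n\otimes_\Q k$ is one.

Next we show that $S$ is Noetherian. Let $\mathfrak p$ be a prime of $R_0$, and let $K=\Q(\zeta,\eta)$ be the quotient field of $R_0/\mathfrak p$. Here $\zeta\notin\Z$ and $\eta\ne0$ are the images of $z$ and $y$. We claim that there are a valuation $v\colon K^\times\to\Z$ and an integer $e\ge1$ such that
\begin{equation} \label{eq:val}
v(u_n)=v(\eta)-\sum_{j=1}^n2^{j-1}v(\zeta-j)\ \not\equiv\ 0\pmod{2^e}\qquad\text{for all large } n.
\end{equation}
There are three cases.

If $\eta$ is transcendental over $\Q(\zeta)$, we take the $\eta$-adic valuation. Then $v(u_n)=1$.

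If $\zeta$ is transcendental and $K$ is finite over $\Q(\zeta)$, then $\eta$ has only finitely many zeros and poles. So there are an integer $i\geq1$ and a valuation $v$, trivial on $\Q$, with $v(\zeta-i)>0$ and $v(\eta)=0$. For $n\ge i$ we have $v(u_n)=-2^{i-1}v(\zeta-i)$, which is a nonzero constant.

In the last case $K$ is a number field. Let $f\in\Z[X]$ be an irreducible polynomial, of degree $d$, with $f(\zeta)=0$. It has no integer roots. Take a large prime $p$ that splits completely in $K$, and a valuation $v$ above $p$. Then $v(p)=1$, the residue field is $\mathbb F_p$, $v(\eta)=0$ and $v(\zeta)\ge0$. There is a unique $i\in\{1,\ldots,p\}$ with $v(\zeta-i)>0$, and $v(\zeta-j)=0$ unless $j\equiv i\pmod p$. In the valuation ring, $i-\zeta$ divides $f(i)-f(\zeta)=f(i)$. As $p$ is large, $0<|f(i)|<p^{d+1}$, and so $0<v(\zeta-i)\le d<2^p$. For $n\geq i$ we have $v(u_n)\equiv-2^{i-1}v(\zeta-i)\pmod{2^{i+p-1}}$. Thus \eqref{eq:val} holds with $e=i+p-1$, and the claim is proved.

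Let $n$ be large, and let $\theta$ be a root of $Y^{2^n}-u_n$ over $K$. An extension of $v$ to $K(\theta)$ takes the value $v(u_n)/2^n$ on $\theta$. By \eqref{eq:val}, its ramification index is at least $2^{n-e}$. So $Y^{2^n}-u_n$ has at most $2^e$ irreducible factors over $K$, and they are distinct because the polynomial is separable. Hence $K\otimes_{R_0}R_n$ is a product of at most $2^e$ fields. The number of these fields does not decrease with $n$, so it is constant from some index $n$ onward. Fix such an $n$.

Let $P$ be a prime of $S$ above $\mathfrak p$, and put $P_n=P\cap R_n$. For $m\ge n$, exactly one prime of $R_m$ lies above $P_n$. The ring $R_m/P_nR_m$ is free over $R_n/P_n$, so it embeds in ${\rm Frac}(R_n/P_n)\otimes_{R_n}R_m$. The latter is a direct factor of $K\otimes_{R_0}R_m$ with only one prime, so it is a field. Thus $P_nR_m$ is a prime above $P_n$, and it equals $P\cap R_m$. It follows that $P=P_nS$ is finitely generated. Since $\mathfrak p$ was arbitrary, every prime of $S$ is finitely generated, and $S$ is Noetherian by Cohen's theorem. So $A$ is Noetherian, and so is $A\otimes_\Q k$, because $k/\Q$ is finitely generated.

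Finally, the quotient of $S\otimes_\Q\overline{\Q}$ by the ideal $(z-\frac12,\,y-1)$ is an ascending union of rings isomorphic to $\overline{\Q}^{\,2^n}$. It has infinitely many idempotents, so it is not Noetherian. The ring $A\otimes_\Q\bar k$ is free over $S\otimes_\Q\overline{\Q}$, so it is not left Noetherian.
\end{pf}

Example \ref{ex:fp} depends on the arithmetic of the base field. We have not been able to combine it with the construction of \S 3, and so the finitely presented version of Bell's question is left open.

\begin{quest}
Is every finitely presented left Noetherian algebra over a countable algebraically closed field stably left Noetherian?
\end{quest}

\end{document}
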